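\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
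\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}

\title{Breathers and oscillating singularities of the type IIA flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E50, 53C15, 35B32, 35B44}
\keywords{Type IIA flow; breather; harmonic almost complex structure; symplectic half-flat SU(3)-structure; Hopf bifurcation}

\begin{document}

\begin{abstract}
We study the source-free Type IIA flow of Fei-Phong-Picard-Zhang near its self-similar solution on compact quotients of $\mathrm E(1,1)\times\mathrm E(1,1)$.
On infinitely many of these symplectic manifolds, we construct breathers that are not solitons: ancient solutions which repeat themselves up to scale while the almost complex structure runs along a closed loop.
They attract solutions starting at symplectic half-flat structures arbitrarily close to the self-similar one.
Such solutions become singular in finite time with bounded curvature, their almost complex structures have no limit and no harmonic limit point, and none of their blow-up limits is a soliton.
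In particular, the flow does not always lead to an optimal almost complex structure, and it has no monotone entropy of Perelman type.
\end{abstract}
\maketitle

\section{Introduction}

The equations of supersymmetric string compactifications combine a curvature condition with a cohomological constraint, and this makes it natural to approach them with geometric flows.
For the Type IIA system of Tseng-Yau \cite{TsYa}, such a flow was proposed by Fei-Phong-Picard-Zhang in \cite{FPPZ}.
It is defined on symplectic manifolds, and much of its interest lies in the hope that it selects canonical almost complex structures. This paper is about that hope.

A {\em Type IIA geometry} on a compact symplectic 6-manifold $(M,\omega)$ is given by a closed, primitive and positive 3-form $\f$.
It determines an $\omega$-compatible almost complex structure $J_\f$ and a metric $g_\f=\omega(\cdot,J_\f\cdot)$. The {\em source-free Type IIA flow} is the equation
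\begin{equation}\label{flow}
\frac{\partial}{\partial t}\f=d\Lambda d\left(|\f|^2\,\hat\f\right),
\end{equation}
where $\hat\f$ is the Hodge dual of $\f$ and $\Lambda$ is the contraction with $\omega$.
Its stationary points are K\"ahler Ricci-flat, and it converges when the initial almost complex structure is integrable \cite{FPPZ} or when the initial datum is close to a stationary point \cite{FPPZ2}.
Compact steady solitons are stationary \cite{FPPZ2}. A compactness theorem and a division of the singularities into types can be found in \cite{Kle}.

The finer picture of the singularities comes from locally homogeneous examples \cite{Fei1,Fei2,FPPZ,Raf}.
On the solvmanifold of Tomassini-Vezzoni \cite{ToVe}, the invariant solutions considered in \cite[Thm.~11]{FPPZ} blow up in finite time, but $J_{\f(t)}$ converges to a {\em harmonic} almost complex structure, namely to a critical point of the $L^2$ norm of the Nijenhuis tensor.
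By \cite{BlIa}, this means that the limit has Hermitian Ricci tensor.
Raffero \cite[Thm.~6.1]{Raf} showed that every Type IIA geometry with constant norm and Hermitian Ricci tensor evolves by scaling, so that the limit is itself a self-similar solution.
On the basis of their examples, Fei-Phong-Picard-Zhang suggested that the flow may lead to an optimal almost complex structure in all cases, even when it becomes singular \cite[Sect.~2.9]{FPPZ}.

Behind this suggestion stands a question on the dynamics: does the flow, taken modulo scaling and diffeomorphisms, behave like a gradient flow?
For the Ricci flow on compact manifolds, Perelman's entropy shows that every periodic orbit, or {\em breather}, is a soliton \cite{Per}. Non-trivial Ricci breathers exist on non-compact manifolds \cite{Che,Top}.
We show that for the Type IIA flow the answer is negative on compact manifolds, and that it is so next to the very examples mentioned above.

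We work on symplectic solvmanifolds $(M_\ell,\omega)$, one for each $\ell>0$ with $2\cosh\ell\in\Z$. The family contains the Tomassini-Vezzoni manifold and finite covers of it, and each $M_\ell$ carries the self-similar solution $(1-8t)^{-1/2}\f_\star$.
In Theorem \ref{ThmBreather} we prove that, for all but finitely many $\ell$, there is a solution $\f(t)$, $t\in(-\infty,0)$, on $M_\ell$ such that
\[
\f(\kappa^{-2}t)=\kappa\,\f(t)
\]
for a constant $\kappa>1$, which is not a soliton and whose almost complex structure is not harmonic at any time.
The number of inequivalent solutions of this kind grows at least linearly with $\ell$ (Corollary \ref{CorMany}). It follows that the flow has no scale-invariant monotone quantity that is constant only on solitons (Corollary \ref{CorEntropy}).

In Theorem \ref{ThmSing} we show that these breathers model actual singularities.
There are symplectic half-flat structures on $M_\ell$, arbitrarily $C^\infty$-close to $\f_\star$, whose evolution blows up at a finite time $T$ at the self-similar rate and with bounded curvature, while $J_{\f(t)}$ oscillates infinitely often.
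It has no limit as $t\to T$, even modulo diffeomorphisms, and none of its limit points is harmonic.
The blow-up limit is not unique and is never a soliton. Since no collapsing or degeneration of $J_{\f(t)}$ takes place, the failure cannot be repaired by rescaling or by passing to a subsequence.

The proof starts in Section \ref{SecAnsatz} from an Ansatz of cohomogeneity one, in which $\f$ is the differential of a spacelike surface in a space of 2-forms.
This is a six-dimensional version of Baraglia's description of semi-flat $\mathrm G_2$-structures \cite{Bar}, which was applied to the Laplacian flow by Lambert-Lotay \cite{LaLo}; a different semi-flat reduction of \eqref{flow} appears in \cite{FePh}.
The flow becomes a parabolic system on a circle, and Section \ref{SecLemmas} explains how to read the geometry from its solutions.
After normalization, a perturbation of $\f_\star$ with wave number $k$ grows at the rates
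\[
1-k^2\pm\sqrt{1-8k^2},
\]
which cross the imaginary axis at $\pm i\sqrt7$ when $k=1$. In Section \ref{SecHopf} we prove that this is a supercritical Hopf bifurcation.
The relevant coefficient, computed in Appendix \ref{App}, is indispensable: $k=1$ does not occur on any of the manifolds $M_\ell$, so we need periodic orbits for a whole interval of wave numbers.
The birth of discretely self-similar singularities through a Hopf bifurcation is a known mechanism in other equations, see \cite{DFTK,EgFo}. To our knowledge, it has not been observed for the Type IIA flow.

\section{Type IIA geometries, solitons and breathers}\label{SecPrel}

\subsection{Type IIA geometries}
We refer to \cite{FPPZ,Hit,Raf} for the following facts. A 3-form $\f$ on $(M,\omega)$ is primitive and positive if and only if at each point there are a coframe $(e^1,\ldots,e^6)$ and a number $c>0$ such that
\begin{equation}\label{adapted}
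\omega=e^{12}+e^{34}+e^{56},\qquad \f=c\left(e^{135}-e^{146}-e^{236}-e^{245}\right).
\end{equation}
Such a coframe is orthonormal for $g_\f$, and
\begin{equation}\label{dual}
|\f|=2c,\qquad \hat\f=c\left(e^{136}+e^{145}+e^{235}-e^{246}\right).
\end{equation}
Both $J_\f$ and $g_\f$ are unchanged when $\f$ is multiplied by a positive constant.
A Type IIA geometry of constant norm corresponds to a {\em symplectic half-flat} $\mathrm{SU}(3)$-structure, and we use the same name for it.
We denote by $N$ the Nijenhuis tensor of $J_\f$, with the conventions of \cite{FPPZ}, and we call $J_\f$ {\em harmonic} if $\Ric(J_\f\cdot,J_\f\cdot)=\Ric$.

On a compact manifold, \eqref{flow} has a unique short-time solution for every initial Type IIA geometry \cite[Thm.~2]{FPPZ}. By \cite[(7.28)]{FPPZ}, the function $u=\log|\f|^2$ satisfies
\begin{equation}\label{uflow}
\partial_tu=e^u\left(\Delta u+2|du|^2+|N|^2\right),
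\end{equation}
where $\Delta=\mathrm{div}\,\mathrm{grad}$. This is a pointwise identity once $\partial_t\f$ is replaced by the right-hand side of \eqref{flow}.

\subsection{Solitons and breathers}
If $\f(t)$ solves \eqref{flow} and $c>0$, then so does its {\em parabolic rescaling} $\sqrt c\,\f(ct)$.
A {\em blow-up limit} of a solution with singular time $T$ is a smooth limit of $\sqrt{c_i}\,\f(T+c_it)$, $t<0$, along a sequence $c_i\to0$.

\begin{definition}
A solution $\f(t)$ is a {\em breather} if there are times $t_1<t_2$, a constant $c>0$ and a symplectomorphism $f$ such that $\f(t_2)=c\,f^*\f(t_1)$. It is a {\em soliton} if this holds for every pair of times.
\end{definition}

When $N$ vanishes nowhere, the ratio
\[
\varrho(\f)=\frac{\max_M|N|^2}{\min_M|N|^2}
\]
is invariant under diffeomorphisms and under rescalings of $\f$ and $\omega$. In particular, it is constant in time on a soliton.

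\section{From spacelike surfaces to Type IIA geometries}\label{SecAnsatz}

Let $\ell>0$ satisfy $2\cosh\ell\in\Z$. Then $\mathrm{diag}(e^{-\ell},e^{\ell})$ is conjugate to a matrix in $\mathrm{SL}(2,\Z)$, so it preserves a lattice of $\R^2$.
Let $Y_\ell$ be the quotient of $\R\times\R^2$ by this lattice and by the map $(s,z_1,z_2)\mapsto(s+\ell,e^{-\ell}z_1,e^{\ell}z_2)$, and let
\[
M_\ell=Y_\ell\times Y_\ell,
\]
with coordinates $(s_1,z_1,z_2)$ and $(s_2,z_3,z_4)$ on the two factors. This is a compact quotient of $\mathrm E(1,1)\times\mathrm E(1,1)$. We put $x=s_1+s_2$ and $y=s_1-s_2$, we write $dz^{ij}=dz_i\W dz_j$, and we consider the symplectic form
\[
\omega=dx\W dy+\omega_F,\qquad \omega_F=dz^{12}+dz^{34}.
\]
The 2-forms $e^xdz^{13}$, $e^{-x}dz^{24}$, $e^ydz^{14}$ and $e^{-y}dz^{23}$ descend to $M_\ell$, and $x$ defines a map $M_\ell\to\R/\ell\Z$ with connected fibres.
Up to the normalization of $\omega$, the manifold of \cite{ToVe} and \cite[Sect.~9.3.2]{FPPZ} corresponds to $\ell_0=\log\frac{3+\sqrt5}{2}$, and the manifolds $M_{j\ell_0}$ are finite covers of it.

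From now on, a prime denotes the derivative in $x$, and $\mean{\cdot}$ is the mean of a periodic function.

\begin{definition}\label{DefTriple}
Let $k>0$. A triple $(R,E,\xi)$ of smooth, even, $\frac{2\pi}{k}$-periodic functions of $x$ is {\em admissible} if $\mean\xi=1$ and the functions $\xi$,
\[
P=R+E,\qquad Q=R-E,\qquad W=PQ\,\xi^2-\frac{Q}{4P}(P')^2-\frac14(Q')^2
\]
are positive. With such a triple we associate $X(x)=\int_0^x\xi$ and the forms
\begin{equation}\label{ansatz}
U=\sqrt P\left(e^Xdz^{13}+e^{-X}dz^{24}\right)+\sqrt Q\left(e^{-y}dz^{23}-e^ydz^{14}\right),\qquad \f=dU.
\end{equation}
We denote by $\cS_k$ the set of these 3-forms, with the $C^\infty$ topology on the triples.
\end{definition}

As $X-x$ is periodic, $U$ and $\f$ descend to $M_\ell$ whenever $k\ell\in2\pi\Z$.

\begin{proposition}\label{PropAnsatz}
Every $\f\in\cS_k$ is a Type IIA geometry, and $|\f|^2=4\sqrt W$. A family of admissible triples gives a solution of \eqref{flow} if
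\begin{equation}\label{system}
\begin{split}
\tfrac14\,\partial_tR&=(QR')'+2W,\\
\tfrac14\,\partial_tE&=(QE')'+\tfrac12(Q')^2,\\
\tfrac14\,\partial_t\xi&=\left(P^{-1}(PQ\,\xi)'\right)'.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The span of $dz^{13},dz^{24},dz^{14},dz^{23}$ consists of $\omega_F$-primitive forms. We give it the indefinite inner product defined by $\sigma\W\sigma'=2(\sigma\cdot\sigma')\,dz^{1234}$. Let $f_\pm=\sqrt P\,e^{\pm X}$ and $q=\sqrt Q$. Then
\[
U_x\cdot U_x=-f_+'f_-'-(q')^2=\frac WQ,\qquad U_x\cdot U_y=0,\qquad U_y\cdot U_y=Q,
\]
so that $U$ parametrizes a spacelike surface. Put $\alpha=\sqrt{W/Q}$, $\sigma_1=U_x/\alpha$ and $\sigma_2=-U_y/q$.
The form $\sigma_1+i\sigma_2$ is decomposable. It defines a complex structure on $\R^4$ for which $\omega_F$ has type $(1,1)$, and $\omega_F^2=\sigma_1^2=\sigma_2^2$. Hence there is a coframe of $\R^4$ with
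\begin{equation}\label{fibreframe}
\omega_F=e^{34}+e^{56},\qquad \sigma_1=e^{35}-e^{46},\qquad \pm\sigma_2=e^{36}+e^{45}.
\end{equation}
The sign depends continuously on $(X,y,P,Q,\xi,P',Q')$, which ranges over the connected set where $P,Q,\xi,W>0$.
At the point $(0,0,1,1,1,0,0)$ we have $\sigma_1=dz^{13}-dz^{24}$ and $\sigma_2=dz^{14}+dz^{23}$, so the sign is always $+$.

With $e^1=\sqrt{\alpha/q}\,dx$ and $e^2=\sqrt{q/\alpha}\,dy$, we get
\[
\f=dx\W U_x+dy\W U_y=W^{1/4}\left(e^1\W\sigma_1-e^2\W\sigma_2\right),
\]
which is \eqref{adapted} with $c=W^{1/4}$. This proves the first assertion. By \eqref{dual},
\[
|\f|^2\hat\f=4W^{3/4}\left(e^1\W\sigma_2+e^2\W\sigma_1\right)=4\left(Q\,dy\W U_x-\frac WQ\,dx\W U_y\right).
\]
Since $\Lambda(dx\W dy\W\sigma)=\sigma$ for every $\omega_F$-primitive form $\sigma$ on $\R^4$, we see that $\f=dU$ solves \eqref{flow} provided that
\[
\tfrac14\,\partial_tU=(QU_x)_x+\frac WQ\,U_{yy}.
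\]
In components, this reads $\frac14\partial_tf_\pm=(Qf_\pm')'$ and $\frac14\partial_tq=(Qq')'+W/q$. Using $P=f_+f_-$, $e^{2X}=f_+/f_-$ and $-2Qf_+'f_-'=2W+\frac12(Q')^2$, these equations become
\[
\tfrac14\partial_tP=(QP')'+2W+\tfrac12(Q')^2,\qquad \tfrac14\partial_tQ=(QQ')'+2W-\tfrac12(Q')^2,
\]
and $\frac14\partial_tX=P^{-1}(PQ\,\xi)'$. The first two are equivalent to the first two equations in \eqref{system}. Both sides of the last one vanish at $x=0$, so it is equivalent to its derivative.
\end{proof}

Let $\f_\star$ be the form given by the constant triple $(1,0,1)$. It is left-invariant, it has norm $2$, and \eqref{system} shows that it evolves as $(1-8t)^{-1/2}\f_\star$.
Up to normalization, it is the symplectic half-flat structure with Hermitian Ricci tensor on $\mathfrak e(1,1)\oplus\mathfrak e(1,1)$ considered in \cite{Raf,ToVe}.

We now factor out the scaling. The {\em normalized flow} is the following system for triples with $\mean R=1$:
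\begin{equation}\label{normalized}
\begin{split}
\partial_\tau R&=(QR')'+2W-\lambda R,\\
\partial_\tau E&=(QE')'+\tfrac12(Q')^2-\lambda E,\qquad\qquad \lambda=2\mean W,\\
\partial_\tau\xi&=\left(P^{-1}(PQ\,\xi)'\right)'.
\end{split}
\end{equation}
It preserves evenness and the conditions $\mean R=\mean\xi=1$, and $(1,0,1)$ is a stationary point with $\lambda=2$.
Given a solution of \eqref{normalized} with associated 3-forms $\tilde\f(\tau)$, let $\rho(\tau)>0$ and $t(\tau)$ satisfy
\begin{equation}\label{rho}
\frac{d\rho}{d\tau}=\lambda\rho,\qquad \frac{dt}{d\tau}=\frac1{4\rho}.
\end{equation}
Since $W$ is homogeneous of degree two in $(R,E)$, the triple $(\rho R,\rho E,\xi)$ solves \eqref{system} as a function of $t$. Therefore
\begin{equation}\label{unnormalize}
\f(t(\tau))=\sqrt{\rho(\tau)}\;\tilde\f(\tau)
\end{equation}
solves the Type IIA flow. Changing the constants of integration in \eqref{rho} amounts to a parabolic rescaling and a time translation.

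\section{Two lemmas on the almost complex structure}\label{SecLemmas}

The first lemma will show that our solutions are not solitons. We write $R=1+\eta$ and $\xi=1+\zeta$.

\begin{lemma}\label{LemN}
For $\f\in\cS_k$, the function $|N|^2$ is a smooth function of the $2$-jet of $(R,E,\xi)$. Near the triple $(1,0,1)$,
\[
|N|^2=2+2\zeta+2\eta''+O\left(\|(\eta,\zeta,E)\|_{C^2}^2\right).
\]
\end{lemma}

\begin{proof}
The form $\f$, and hence $J_\f$, is determined by $X$, $y$ and the 1-jet of the triple. Adding constants to $X$ and $y$ amounts to a linear symplectic change of the coordinates $z_i$. This gives the first claim.

To find the linear part, we use \eqref{uflow} with $e^u=4\sqrt W$.
The difference $W-R^2\xi^2$ vanishes to second order where $E=E'=R'=0$, and the time derivatives of these three functions vanish at $(1,0,1)$. Hence, modulo quadratic terms, we have $e^u=4(1+\eta+\zeta)$, $\Delta u=\eta''+\zeta''$ and
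\[
\tfrac14\partial_tu=\tfrac14\left(\frac{\partial_tR}{R}+\frac{\partial_t\xi}{\xi}\right)=(2+2\eta+4\zeta+\eta'')+(\zeta''+2\eta'').
\]
Substituting into $|N|^2=e^{-u}\partial_tu-\Delta u-2|du|^2$ gives the result.
\end{proof}

The second lemma will exclude harmonic almost complex structures.

\begin{lemma}\label{LemHarm}
If $\f\in\cS_k$ and $J_\f$ is harmonic, then $Q$ is constant.
\end{lemma}

\begin{proof}
With the notation of the proof of Proposition \ref{PropAnsatz},
\[
g_\f=g_B+\sum_{a,b}h_{ab}\,dz_a\,dz_b,\qquad g_B=\frac\alpha q\,dx^2+\frac q\alpha\,dy^2,
\]
where $h$ depends only on $(x,y)$. By \eqref{fibreframe},
\[
h_{ab}\,dz^{1234}=\iota_{\partial_{z_a}}\sigma_1\W\iota_{\partial_{z_b}}\sigma_2\W\omega_F.
\]
It follows that $h$ is block diagonal with respect to $(z_1,z_2)$ and $(z_3,z_4)$, and that the first block is
\[
H=\frac1\alpha\begin{pmatrix}f_+'e^y&q'\\ q'&-f_-'e^{-y}\end{pmatrix}.
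\]
The plane spanned by $\partial_{z_1}$ and $\partial_{z_2}$ is $J_\f$-invariant, because its orthogonal complements for $g_\f$ and for $\omega$ coincide. Moreover, $\det H=\det h=1$.

For a metric of this form with $\det h=1$, the restriction of the Ricci tensor to the $z$-directions is $-\frac12\left(\Delta_Bh-g_B^{ij}\,\partial_ih\,h^{-1}\partial_jh\right)$, where $\Delta_B$ is the Laplacian of $g_B$.
The $2\times2$ matrices $H^{-1}\partial_iH$ are trace-free and have real eigenvalues, so their squares are non-negative multiples of the identity. Thus the first block of the Ricci tensor is
\[
-\tfrac12\left(\Delta_BH-mH\right),\qquad m=\tfrac12\sum_ig_B^{ii}\tr\left((H^{-1}\partial_iH)^2\right)\geq0.
\]
Its trace with respect to $H$ is $-\frac12\Delta_B\log\det H=0$. If the Ricci tensor is Hermitian, this block is also a multiple of $H$, so it vanishes.
In particular, the periodic function $h_{12}=q'/\alpha$ satisfies $\left(\frac q\alpha h_{12}'\right)'=m\,h_{12}$.
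Multiplying by $h_{12}$ and integrating over a period shows that $h_{12}$ is constant. It vanishes at $x=0$, and therefore $q'=0$.
\end{proof}

\section{Periodic solutions of the normalized flow}\label{SecHopf}

We use the variable $\theta=kx\in\R/2\pi\Z$, so that a prime now stands for $k\,\partial_\theta$, and we regard $k$ as a real parameter close to $1$.
Let $\cH^m$ be the space of triples $v=(\eta,\zeta,E)$ of even functions of Sobolev class $H^m$ with $\mean\eta=\mean\zeta=0$.
In terms of the coefficients of $\cos n\theta$, we use the Hilbert norm
\[
\|v\|_m^2=\sum_{n\geq0}(1+n^2)^m\left(4\eta_n^2+\zeta_n^2+E_n^2\right).
\]
The system \eqref{normalized} takes the form
\begin{equation}\label{abstract}
\partial_\tau v=F_k(v)=L_kv+G_k(v),
\end{equation}
where $F_k(v)\in\cH^1$ depends smoothly on $k$ and on small $v\in\cH^3$, and the linear part is
\[
L_kv=\left(\eta''+2\eta+4\zeta,\ \ \zeta''+2\eta'',\ \ E''-2E\right).
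\]
The second derivatives enter $F_k$ linearly, with coefficients that are smooth functions of $v$. As $H^1$ is an algebra, this gives
\begin{equation}\label{Lipschitz}
\|G_k(v)-G_k(\tilde v)\|_1\leq C\left(\|v\|_2\,\|v-\tilde v\|_3+\|\tilde v\|_3\,\|v-\tilde v\|_2\right)
\end{equation}
whenever $v,\tilde v\in\cH^3$ are small in $\cH^2$.

Let $\Pi$ be the orthogonal projection onto the plane of the triples
\[
p=(a\cos\theta,\ b\cos\theta,\ 0),
\]
which we identify with the pairs $(a,b)\in\R^2$. It commutes with $L_k$.

\begin{lemma}\label{LemLinear}
The eigenvalues of $L_k$ are $-2-n^2k^2$, for $n\geq0$, and
\[
1-n^2k^2\pm\sqrt{1-8n^2k^2},\qquad n\geq1.
\]
There is $c_0>0$ such that, for all $k$ near $1$ and $m=1,2$,
\begin{equation}\label{coercive}
(L_kr,r)_m\leq-c_0\|r\|_{m+1}^2\qquad\text{for all smooth } r\in\ker\Pi.
\end{equation}
\end{lemma}

\begin{proof}
Put $\nu=n^2k^2$. The operator $L_k$ multiplies $E_n$ by $-2-\nu$, and it acts on $(\eta_n,\zeta_n)$ by the matrix
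\[
\begin{pmatrix}2-\nu&4\\-2\nu&-\nu\end{pmatrix},
\]
whose trace is $2-2\nu$ and whose determinant is $\nu^2+6\nu$. This gives the eigenvalues. The contribution of $(\eta_n,\zeta_n)$ to $(L_kr,r)_0$ is
\[
-4(\nu-2)\,\eta_n^2-2(\nu-8)\,\eta_n\zeta_n-\nu\,\zeta_n^2.
\]
This form is negative definite when $3\nu^2+8\nu-64>0$, which holds for $n\geq2$ and $k^2\geq\frac9{10}$. After division by $\nu$, it tends to the negative definite form $-4\eta_n^2-2\eta_n\zeta_n-\zeta_n^2$ as $\nu\to\infty$. The estimate follows.
\end{proof}

By \eqref{coercive}, $L_k$ generates an analytic semigroup on $\cH^1$ with domain $\cH^3$, and it has maximal $L^2$-regularity.
Together with \eqref{Lipschitz} and the contraction principle, this shows that every small $v(0)\in\cH^2$ gives a unique solution of \eqref{abstract} in
\[
L^2(0,1;\cH^3)\cap H^1(0,1;\cH^1)\subset C([0,1];\cH^2),
\]
depending continuously on $v(0)$.
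For small $v$, the principal part is close to $k^2$ times a unipotent matrix, so the system is strictly parabolic.
As $\cH^2\subset C^1$, standard parabolic estimates show that smooth data give smooth solutions, and that a solution which stays small in $\cH^2$ is bounded in every $\cH^m$ for $\tau\geq1$.
By interpolation, for such solutions convergence in $\cH^2$ implies convergence in $C^\infty$.

We use the centre manifold theorem for quasilinear equations in the following form.

\begin{theorem}[{\cite{Mie}, \cite[Ch.~2, Thms.~2.20 and 3.3]{HaIo}}]\label{ThmCM}
Let $\mathcal Z\subset\mathcal X$ be Hilbert spaces, and let $F_k(v)\in\mathcal X$ be smooth in $(v,k)$ near $(0,1)\in\mathcal Z\times\R$, with $F_k(0)=0$. Put $L=DF_1(0)$.
Assume that the spectrum of $L$ on the imaginary axis consists of finitely many eigenvalues of finite multiplicity, with spectral projection $\Pi$, that the remaining spectrum has positive distance from the axis, and that $\|(is-L)^{-1}\|_{\mathcal X\to\mathcal X}\leq C/|s|$ for large real $|s|$.

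Then, for each finite $j$, there is a $C^j$ map $\Psi(p,k)\in\mathcal Z\cap\ker\Pi$, defined for small $p\in\Pi\mathcal Z$ and $k$ near $1$, such that $\Psi(0,k)=0$, $D_p\Psi(0,1)=0$ and
\begin{equation}\label{invariance}
D_p\Psi(p,k)\,f_k(p)=(1-\Pi)F_k(p+\Psi(p,k)),\qquad f_k(p):=\Pi F_k(p+\Psi(p,k)).
\end{equation}
Thus $p+\Psi(p,k)$ solves $\partial_\tau v=F_k(v)$ whenever $p$ is a small solution of $\dot p=f_k(p)$.
\end{theorem}

By Lemma \ref{LemLinear}, the theorem applies with $\mathcal Z=\cH^3$ and $\mathcal X=\cH^1$, the critical eigenvalues being $\pm i\sqrt7$. We take $j=6$.
Differentiating \eqref{invariance} at $p=0$ shows that $D_p\Psi(0,k)$ intertwines the restrictions of $L_k$ to the image and to the kernel of $\Pi$. These have disjoint spectra, so $D_p\Psi(0,k)=0$ for all $k$ near $1$.

Introduce a complex coordinate $w$ on the plane by
\begin{equation}\label{wcoord}
a=w+\bar w,\qquad b=\gamma w+\bar\gamma\bar w,\qquad \gamma=\tfrac14\left(-1+i\sqrt7\right).
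\end{equation}
The following lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{LemCoeff}
For $k=1$, the reduced equation $\dot p=f_1(p)$ has the form $\dot w=i\sqrt7\,w+O(|w|^3)$, and the coefficient $c_1$ of $|w|^2w$ satisfies
\[
\Real c_1=-\frac{43}{64}.
\]
The quadratic part of $\Psi(p,1)$ is $(\eta_2\cos2\theta,\ \zeta_2\cos2\theta,\ E_0+E_2\cos2\theta)$, where
\begin{equation}\label{second}
\begin{aligned}
\eta_2&=\tfrac1{120}(8a^2+78ab+41b^2),&\qquad E_0&=\tfrac1{16}(a^2+2b^2),\\
\zeta_2&=\tfrac1{120}(-46a^2-106ab+48b^2),& E_2&=\tfrac1{192}(-5a^2+4ab-4b^2).
\end{aligned}
\end{equation}
\end{lemma}

The eigenvalues $1-k^2\pm i\sqrt{8k^2-1}$ of $Df_k(0)$ cross the imaginary axis with non-zero speed at $k=1$, and $\Real c_1<0$.
These are the hypotheses of the supercritical Andronov-Hopf theorem for planar vector fields, see for instance \cite[Sect.~3.5]{Kuz}. It gives the next statement.

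\begin{proposition}\label{PropCycle}
There is $k_0<1$ such that, for each $k\in(k_0,1)$, the vector field $f_k$ has a hyperbolic attracting periodic orbit $\Gamma_k$ around the origin.
Every non-zero orbit inside $\Gamma_k$ tends to $\Gamma_k$ as $\tau\to+\infty$, and to $0$ as $\tau\to-\infty$. Along $\Gamma_k$,
\[
|w|=\e+O(\e^2),\qquad \e:=\sqrt{\tfrac{64}{43}(1-k^2)},
\]
and the period $\varpi_k$ tends to $2\pi/\sqrt7$ as $k\to1$.
\end{proposition}

We denote by $v_k(\tau)$ the corresponding periodic solution of \eqref{abstract}. It is smooth by parabolic regularity. We shall move $k_0$ closer to $1$ finitely many times without further mention.

We next show that $v_k$ attracts solutions outside the centre manifold as well. Write a small $v\in\cH^2$ as
\[
v=p+\Psi(p,k)+r,\qquad p=\Pi v,
\]
and let $\cO=\{|p|+\|r\|_2<\delta_0\}$, where $\delta_0$ is small and independent of $k$. In particular, we require that the smooth elements of $\cO$ give admissible triples with $1<\lambda<3$, and that $v_k$ lies in $\cO$.
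Let $\cB_k$ be the set of data in $\cO$ whose solution stays in $\cO$ for all $\tau\geq0$ and whose $\cH^2$-distance from the orbit of $v_k$ tends to zero.

\begin{proposition}\label{PropBasin}
For $k\in(k_0,1)$, the set $\cB_k$ is open in $\cH^2$ and contains the orbit of $v_k$. Moreover, there is $\delta>0$ such that $\cB_k$ contains every $v$ with
\[
0<|\Pi v|<\delta,\qquad \|(1-\Pi)v\|_2\leq|\Pi v|.
\]
\end{proposition}

\begin{proof}
For a solution $v$ in $\cO$, put $Z=G_k(v)-G_k(p+\Psi(p,k))$. By \eqref{invariance},
\[
\dot p=f_k(p)+\Pi Z,\qquad \partial_\tau r=L_kr+(1-\Pi)Z-D_p\Psi\,\Pi Z,
\]
and \eqref{Lipschitz} gives $\|Z\|_1\leq C(|p|+\|r\|_2)\|r\|_3$. Taking the $\cH^2$ product of the second equation with $r$ and using \eqref{coercive}, we obtain
\[
\frac{d}{d\tau}\|r\|_2^2\leq-c_0\|r\|_3^2
\]
if $\delta_0$ is small enough. Hence $\|r\|_2$ decreases exponentially. Applying the Cauchy-Schwarz inequality on unit intervals and summing, we also get
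\begin{equation}\label{integrable}
\int_{\tau_1}^{\tau_2}\|r\|_3\,d\tau\leq C\,\|r(\tau_1)\|_2,
\end{equation}
with $C$ independent of $\tau_1$ and $\tau_2$, as long as $v$ stays in $\cO$.

Since $\Gamma_k$ is hyperbolic and attracting, near it there is a Lipschitz function $V$, comparable to the distance from $\Gamma_k$, with $\dot V\leq-c'V$ along $f_k$ for some $c'>0$. Along our solution, we then have
\[
\dot V\leq-c'V+C\|r\|_3.
\]
By \eqref{integrable}, if $V$ and $\|r\|_2$ are initially small, then they remain small and tend to zero. Thus $\cB_k$ contains a neighbourhood of the orbit of $v_k$, and it is open by continuous dependence on the data.

For the last claim, fix $k$. Choose a Euclidean norm on the plane and $\delta_1>0$ such that the disc $|p|\leq\delta_1$ lies inside $\Gamma_k$ and $\frac{d}{d\tau}|p|\geq\frac12(1-k^2)|p|$ along $f_k$ on this disc.
The data under consideration satisfy $\|r(0)\|_2\leq C|p(0)|$. As long as $\frac12|p(0)|\leq|p|\leq\delta_1$, we therefore have $\|r\|_2\leq C|p|$ and
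\[
\frac d{d\tau}\log|p|\geq\tfrac12(1-k^2)-C\|r\|_3.
\]
By \eqref{integrable}, the integral of the last term is $O(|p(0)|)$. If $\delta$ is small, it follows that $|p|$ reaches $\delta_1$ in finite time, and at that time $\|r\|_2=O(\delta)$.
The compact circle $\{|p|=\delta_1,\ r=0\}$ lies in the open set $\cB_k$ by Proposition \ref{PropCycle}. So the solution enters $\cB_k$ if $\delta$ is small enough.
\end{proof}

\section{The source-free Type IIA flow near the self-similar solution}\label{SecMain}

In this section, $\ell>0$ satisfies $2\cosh\ell\in\Z$, and
\begin{equation}\label{kcond}
k\in(k_0,1)\cap\tfrac{2\pi}{\ell}\,\Z.
\end{equation}
The forms in $\cS_k$ are then defined on the compact manifold $M_\ell$. Such a $k$ exists as soon as $\ell>2\pi/(1-k_0)$.

\begin{theorem}\label{ThmBreather}
The Type IIA flow on $(M_\ell,\omega)$ has an ancient solution $\f_k(t)\in\cS_k$, $t\in(-\infty,0)$, with the following properties:
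\begin{enumerate}[i)]
\item\label{Bi} there is $\kappa>1$ such that $\f_k(\kappa^{-2}t)=\kappa\,\f_k(t)$ for all $t<0$. Moreover, $\kappa\to e^{2\pi/\sqrt7}$ as $k\to1$;
\item\label{Bii} the function $\varrho(\f_k(t))$ is not constant;
\item\label{Biii} $J_{\f_k(t)}$ is not harmonic for any $t$.
\end{enumerate}
In particular, $\f_k$ is a breather and is not a soliton.
\end{theorem}

\begin{proof}
Apply \eqref{rho} and \eqref{unnormalize} to the periodic solution $v_k$, choosing
\[
t(\tau)=-\frac14\int_\tau^\infty\frac{d\tau'}{\rho(\tau')}.
\]
Since $1<\lambda<3$, the integral converges and $t$ ranges over $(-\infty,0)$. Put $\kappa^2=\exp\int_0^{\varpi_k}\lambda\,d\tau$. Then $\rho(\tau+\varpi_k)=\kappa^2\rho(\tau)$ and $t(\tau+\varpi_k)=\kappa^{-2}t(\tau)$.
As $k\to1$, we have $\lambda\to2$ and $\varpi_k\to2\pi/\sqrt7$. This proves \ref{Bi}).

In $\cH^3\subset C^2$ we have $v_k=(a\cos\theta,b\cos\theta,0)+O(\e^2)$, and $1-k^2=O(\e^2)$. By Lemma \ref{LemN},
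\begin{equation}\label{Nexp}
|N|^2=2+2(b-a)\cos kx+O(\e^2),\qquad \varrho=1+2|b-a|+O(\e^2).
\end{equation}
Here $b-a=2\Real\left((\gamma-1)w\right)$ with $|\gamma-1|=\sqrt2$, and $w$ winds around the origin with $|w|=\e+O(\e^2)$.
During one period, $\varrho$ therefore takes both a value $1+O(\e^2)$ and a value $1+4\sqrt2\,\e+O(\e^2)$. This proves \ref{Bii}).

Finally, suppose that the almost complex structure is harmonic at some time. By Lemma \ref{LemHarm}, $\eta-E$ is constant at that time.
Its $\cos\theta$-coefficient is $a+O(\e^2)$, so $a=O(\e^2)$. Then $|b|$ is comparable to $\e$, and by \eqref{second} the $\cos2\theta$-coefficient is
\[
\eta_2-E_2+O(\e^3)=\tfrac{29}{80}\,b^2+O(\e^3)\neq0.
\]
This contradiction proves \ref{Biii}).
\end{proof}

The next result describes the singularities modelled on $\f_k$.

\begin{theorem}\label{ThmSing}
There is an open subset $\mathcal U\subset\cS_k$, containing symplectic half-flat structures arbitrarily $C^\infty$-close to $\f_\star$, such that the solution $\f(t)$ of the Type IIA flow on $M_\ell$ starting at any element of $\mathcal U$ has a finite maximal existence time $T$ and satisfies the following:
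\begin{enumerate}[i)]
\item\label{Si} $C^{-1}\leq(T-t)\,|\f(t)|^2\leq C$ on $M_\ell\times[0,T)$ for some $C$, and the structures $J_{\f(t)}$ form a $C^\infty$-precompact family. In particular, the curvature is bounded;
\item\label{Sii} the limit points of $J_{\f(t)}$ as $t\to T$ are exactly the structures $J_{\f_k(s)}$, $s<0$. None of them is harmonic, and $(\omega,J_{\f(t)})$ does not converge in $C^1$, even after pulling back by time-dependent diffeomorphisms;
\item\label{Siii} every sequence $c_i\to0$ has a subsequence that gives a blow-up limit, and the blow-up limits are exactly the parabolic rescalings of $\f_k$. None of them is a soliton, and they are not all isomorphic.
\end{enumerate}
There is also an ancient solution in $\mathcal U$ such that $\sqrt{-8t}\,\f(t)\to\f_\star$ smoothly as $t\to-\infty$.
\end{theorem}

\begin{proof}
Let $\mathcal U$ consist of the forms whose triple belongs to $\cB_k$ after $R$ and $E$ are divided by $\mean R$. It is open by Proposition \ref{PropBasin}. For small $s\neq0$, consider
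\[
R=1+s\cos kx,\qquad E=0,\qquad \xi=\frac1R\sqrt{C_s+\tfrac12(R')^2},
\]
where the constant $C_s=1+O(s^2)$ is determined by $\mean\xi=1$. Then $W=C_s$, so the corresponding form has constant norm. It tends to $\f_\star$ as $s\to0$.
Moreover, $v=(s\cos\theta,-s\cos\theta,0)+O(s^2)$, so the form belongs to $\mathcal U$ by Proposition \ref{PropBasin}.

Take an initial datum in $\mathcal U$. The normalized solution $v(\tau)$ exists for all $\tau\geq0$, is precompact in $C^\infty$, and approaches the orbit of $v_k$.
By uniqueness, the solution of \eqref{flow} is given by \eqref{unnormalize}. As $1<\lambda<3$, the time $t(\tau)$ has a finite limit $T$, and
\begin{equation}\label{rate}
(T-t(\tau))\,\rho(\tau)=\frac14\int_0^\infty\exp\left(-\int_\tau^{\tau+\tau'}\lambda\right)d\tau'\in\left(\tfrac1{12},\tfrac14\right).
\end{equation}
Since $|\f(t)|^2=\rho\,|\tilde\f|^2$ and $J_{\f(t)}=J_{\tilde\f(\tau)}$, this proves \ref{Si}). It also shows that $T$ is maximal.

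The set of limit points of $v(\tau)$ is a non-empty invariant subset of the periodic orbit, so it is the whole orbit. Hence $\varrho(\f(t))$ has no limit, and \ref{Sii}) follows from Theorem \ref{ThmBreather}.

Given $c_i\to0$, define $\tau_i$ by $T-t(\tau_i)=c_i$. Along a subsequence, $v(\tau_i+\cdot)$ converges smoothly on compact intervals to a time translate of $v_k$.
By \eqref{rho}, \eqref{rate} and dominated convergence, $c_i\rho(\tau_i+\cdot)$ and $c_i^{-1}(t(\tau_i+\cdot)-T)$ converge to a solution of \eqref{rho} for this translate, whose time function tends to $0$ as $\tau\to\infty$.
Thus $\sqrt{c_i}\,\f(T+c_it)$ converges to a parabolic rescaling of $\f_k$. Every rescaling occurs, because every point of the periodic orbit is a limit point of $v$.
By Theorem \ref{ThmBreather}, these limits are not solitons, and they do not all have the same value of $\varrho$ at time $-1$. This proves \ref{Siii}).

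For the last assertion, take a non-zero orbit of $f_k$ inside $\Gamma_k$. It gives a solution $v(\tau)\in\cB_k$, $\tau\in\R$, which tends to $0$ as $\tau\to-\infty$.
Then $\lambda\to2$ and $t\to-\infty$, and \eqref{rate} shows that $(T-t)\rho\to\frac18$.
\end{proof}

\begin{corollary}\label{CorMany}
The manifold $(M_\ell,\omega)$ carries at least $\frac{1-k_0}{2\pi}\,\ell-1$ breathers that are not solitons and are pairwise inequivalent under symplectomorphisms and parabolic rescalings.
In particular, the conclusions of Theorems \ref{ThmBreather} and \ref{ThmSing} hold on all but finitely many $M_\ell$, including finite covers of the Tomassini-Vezzoni solvmanifold.
\end{corollary}

\begin{proof}
The stated number is a lower bound for the number of $k=2\pi j/\ell$ satisfying \eqref{kcond}. Consider a time at which $\max_M|N|^2$ is largest along $\f_k$.
By \eqref{Nexp} and the periodicity in $x$, the set $\{|N|^2>2\}$ then has exactly $j$ connected components that contain a maximum point of $|N|^2$. Thus $j$ is an invariant of the breather.
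\end{proof}

\begin{corollary}\label{CorEntropy}
Let $\ell>2\pi/(1-k_0)$. There is no real function $\mathcal W(\f,s)$ of a Type IIA geometry on $(M_\ell,\omega)$ and a number $s>0$ with both of the following properties:
\begin{enumerate}[i)]
\item $\mathcal W(c\,\f,c^{-2}s)=\mathcal W(\f,s)$ for all $c>0$;
\item along every solution with singular time $T$, the function $t\mapsto\mathcal W(\f(t),T-t)$ is monotone, and it is constant only if the solution is a soliton.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $\mathcal W(\f_k(t),-t)$ would be monotone and periodic in $\log(-t)$, and therefore constant.
\end{proof}

The corollary applies in particular to all functionals of the almost K\"ahler structure $(\omega,J_\f)$ alone. It does not conflict with the monotonicity of $\int_M|\f|^2$ that follows from \eqref{uflow}, as this quantity is not scale-invariant.

\begin{remark}
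By Lemma \ref{LemLinear}, the self-similar solution on $M_\ell$ is linearly stable within $\cS_{2\pi/\ell}$ when $\ell<2\pi$, and it is linearly unstable for every $\ell>2\pi$.
The instability is carried by long waves, so it cannot be seen among left-invariant solutions.
\end{remark}

\begin{remark}
The constant $k_0$ is not explicit, and the set $\mathcal U$ is open only in the infinite-dimensional class $\cS_k$. We make no claim on the stability of $\f_k$ under general perturbations.
It would be interesting to know whether oscillating singularities occur for an open set of Type IIA geometries on some compact manifold.
\end{remark}

\appendix
\section{The coefficient of the Hopf bifurcation}\label{App}

Here we prove Lemma \ref{LemCoeff}. Let $k=1$. On the centre manifold, $\eta$ and $\zeta$ are of first order in $p$, and $E$ is of second order.
We therefore give weight one to $\eta$ and $\zeta$ and weight two to $E$, and we write $O_j$ for terms of weight at least $j$. From Definition \ref{DefTriple},
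\[
W=(1+\eta)^2(1+\zeta)^2-\tfrac12(\eta')^2+O_4,\qquad P^{-1}(PQ\,\xi)'=(R\xi'+2R'\xi)(1-E)+O_4.
\]
Put $\cQ=\eta\eta''+2\eta^2+8\eta\zeta+2\zeta^2$. Then $\lambda=2+\mean\cQ+O_3$, and \eqref{normalized} becomes
\begin{equation}\label{expansion}
\begin{split}
\partial_\tau\eta&=\eta''+2\eta+4\zeta+\cQ+4\eta\zeta(\eta+\zeta)-(E\eta')'-\mean\cQ\,\eta-c_*+O_4,\\
\partial_\tau\zeta&=\zeta''+2\eta''+\left(\eta\zeta'+2\eta'\zeta-E(\zeta'+2\eta')\right)'+O_4,\\
\partial_\tau E&=E''-2E+\tfrac12(\eta')^2+O_3,
\end{split}
\end{equation}
where $c_*$ does not depend on $\theta$ and makes the first right-hand side have mean zero.

\subsection{First order}
The linear part of the reduced equation is
\[
\dot a=a+4b,\qquad \dot b=-2a-b,
\]
which is $\dot w=i\sqrt7\,w$ in the coordinate \eqref{wcoord}. The derivative along this vector field acts on quadratic forms by
\[
\cD(a^2)=2a^2+8ab,\qquad \cD(ab)=-2a^2+4b^2,\qquad \cD(b^2)=-4ab-2b^2,
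\]
and it has eigenvalues $0$ and $\pm2i\sqrt7$.

\subsection{Second order}
For $\eta=a\cos\theta$ and $\zeta=b\cos\theta$, the quadratic terms in \eqref{expansion} are
\[
\cQ=S\,(1+\cos2\theta),\qquad (\eta\zeta'+2\eta'\zeta)'=-3ab\cos2\theta,\qquad \tfrac12(\eta')^2=\tfrac14a^2(1-\cos2\theta),
\]
where $S=\frac12a^2+4ab+b^2$. They contain no multiple of $\cos\theta$, so $f_1$ has no quadratic part.
The quadratic part of \eqref{invariance} has a unique solution, because the eigenvalues of $\cD$ are not in the spectrum of $L_1$ on $\ker\Pi$. This solution has the form stated in Lemma \ref{LemCoeff}, with
\[
\begin{aligned}
(\cD+2)\eta_2-4\zeta_2&=S,&\qquad(\cD+2)E_0&=\tfrac14a^2,\\
(\cD+4)\zeta_2+8\eta_2&=-3ab,&(\cD+6)E_2&=-\tfrac14a^2.
\end{aligned}
\]
The forms \eqref{second} satisfy these equations. Indeed,
\[
\begin{aligned}
120\,\cD\eta_2&=-140a^2-100ab+230b^2,&\qquad 16\,\cD E_0&=2a^2-4b^2,\\
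120\,\cD\zeta_2&=120a^2-560ab-520b^2,& 192\,\cD E_2&=-18a^2-24ab+24b^2.
\end{aligned}
\]

\subsection{Third order}
We insert
\[
\eta=a\cos\theta+\eta_2\cos2\theta,\qquad \zeta=b\cos\theta+\zeta_2\cos2\theta,\qquad E=E_0+E_2\cos2\theta
\]
into the first two equations of \eqref{expansion}, and we collect the cubic multiples of $\cos\theta$. Put
\[
K=E_0-\tfrac12E_2=\tfrac1{384}(29a^2-4ab+52b^2).
\]
The contributions are the following:
\[
\renewcommand\arraystretch{1.4}
\begin{array}{c|l}
\text{term}&\text{cubic coefficient of }\cos\theta\\ \hline
\eta\eta''+2\eta^2&-\frac52a\eta_2+2a\eta_2\\
8\eta\zeta+2\zeta^2&4a\zeta_2+4b\eta_2+2b\zeta_2\\
4\eta\zeta(\eta+\zeta)&3ab(a+b)\\
-(E\eta')'-\mean\cQ\,\eta&aK-aS\\ \hline
(\eta\zeta'+2\eta'\zeta)'&-\frac32b\eta_2\\
-\left(E(\zeta'+2\eta')\right)'&(2a+b)K
\end{array}
\]
The first four rows add up to the cubic part $C_a$ of $\dot a$, and the last two add up to the cubic part $C_b$ of $\dot b$. Using \eqref{second}, we find
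\[
\begin{split}
1920\,C_a&=-3823a^3-10308a^2b+8444ab^2+4160b^3,\\
1920\,C_b&=290a^3-87a^2b-1372ab^2-724b^3,
\end{split}
\]
and hence
\[
1920\left(\partial_aC_a+\partial_bC_b\right)=-11556a^2-23360ab+6272b^2.
\]
In the coordinate $w$, the divergence of a planar vector field is $2\Real(\partial\dot w/\partial w)$, so the coefficient of $|w|^2$ in $\partial_aC_a+\partial_bC_b$ is $4\Real c_1$.
By \eqref{wcoord}, the coefficients of $|w|^2$ in $a^2$, $ab$ and $b^2$ are $2$, $-\frac12$ and $1$, respectively. Therefore
\[
4\Real c_1=\frac{-23112+11680+6272}{1920}=-\frac{43}{16},
\]
and Lemma \ref{LemCoeff} is proved. \qed

\end{document}
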